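\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\hat{\mathbb{G}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Infinitely divisible states]{Infinitely divisible states on discrete and compact quantum groups}
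\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang proved that infinitely divisible states on finite quantum groups are of Poisson type. We extend this theorem to all discrete and all compact quantum groups. On a discrete quantum group, a state is a limit of $n$-th powers for every $n$ if and only if it is a Poisson state with drift. For classical discrete groups the drift is just a translation, but in general no shift removes it. On a compact quantum group, the infinitely divisible states are shifts of embeddable states and form the closure of the Poisson states. In the separable case they are all of Poisson type if and only if every idempotent state has property (T). Both descriptions fail for locally compact quantum groups.
\end{abstract}

\maketitle

\section*{0. Introduction}

A probability measure on a group is infinitely divisible if it has convolution roots of all orders. Compound Poisson measures are the basic examples, and by a theorem of B\"oge \cite{Boge} a finite group carries no others. The dual problem, for positive definite functions under pointwise multiplication, was solved for compact groups by Parthasarathy \cite{Par70}. On an infinite group there can be convolution semigroups with unbounded generator, and group elements which have roots of all orders but lie on no one-parameter subgroup. The classical theorems therefore embed an infinitely divisible measure in a convolution semigroup only after a shift. See \cite{Par67} for compact groups, \cite{DM} for discrete linear groups, and \cite{Heyer} for the general theory.

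Zhang \cite[Theorem 4.11]{Zhang} unified the two finite cases: every infinitely divisible state on a finite quantum group is a Poisson state. For infinite quantum groups much is known about convolution semigroups \cite{LS,SV}, but we know of no earlier description of the infinitely divisible states. A finite quantum group is both discrete and compact, and we remove the finiteness assumption in each of these two directions.

Our main result, Theorem \ref{thm:discrete}, holds on an arbitrary discrete quantum group. It says that a state $\omega$ is a limit of $n$-th powers for every $n$ if and only if it is a \emph{Poisson state with drift}:
\[
\omega=\chi\star\nu_1,\qquad \frac{d\nu_t}{dt}=u(t)\star\nu_t,\qquad \nu_0=\phi .
\]
Here $\phi$ is an idempotent state, $\chi$ is a state invertible with respect to $\phi$, and $u(t)$ is obtained by conjugating one Poisson generator with higher and higher roots of $\chi$. In particular, every infinitely divisible state has this form. The drift disappears when there are only finitely many irreducible representations below any given dimension. Thus Zhang's theorem holds verbatim for the duals of $G_q$, $O_N^+$, $U_N^+$ and $S_N^+$. On a classical discrete group, with no linearity or root compactness assumption, $u(t)$ is constant and $\omega$ is a translate of a Poisson measure. This determines the discrete groups for which B\"oge's theorem is true. In the quantum case the dependence on $t$ is real: we construct an infinitely divisible state which is not a shift of any Poisson state.

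On a compact quantum group we show that the infinitely divisible states are the shifts of embeddable states by elements of commuting compact connected abelian groups, and that they form the weak$^*$ closure of the Poisson states (Theorem \ref{thm:compact}). In the separable case we then find the exact range of validity of Zhang's theorem: it holds if and only if every idempotent state has property (T) (Theorem \ref{thm:T}). This forces a coamenable quantum group to be finite, but there are infinite non-coamenable examples.

The main difficulty lies in the discrete case. There the roots of a state need not be relatively compact, whereas both proofs in \cite{Zhang} begin by extracting a convergent sequence of roots. In addition, the Haar state of the dual need not be a trace. We show that it is asymptotically tracial along the roots, and we use this to capture the idempotent state. A finite index argument then shows that roots of order $m$ lie within $O(1/m)$ of invertible states, and the drift arises by averaging over these. The use of an $L^2$-norm and the aim of an $O(1/m)$ bound are taken from \cite{Par70} and from the second proof in \cite{Zhang}. Roots twisted by automorphisms have been studied classically in \cite{DS}. In the compact case, Proposition \ref{prop:shift} adapts the classical method of rational semigroups \cite{Hof,Par67,Heyer}, and the unbounded generator in Theorem \ref{thm:T} is built as in \cite{AW,Kyed,SV}.

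Section 1 fixes the notation. Section 2 treats invertible states, and Section 3 introduces Poisson states with drift. The discrete theorem is proved in Section 4 and the compact theorems in Section 5. Section 6 gives examples showing the limits of these results.

\section{Preliminaries}

\subsection{Compact quantum groups and their duals}
Our references are \cite{Wor,NT}. Let $\G=(A,\Delta)$ be a compact quantum group with Haar state $h$. We do not require $A$ to be reduced or universal. For $\alpha\in\Irr(\G)$ let $U^\alpha\in A\otimes B(H_\alpha)$ be a unitary representative, and put $n_\alpha=\dim H_\alpha$. The coefficients $U^\alpha_{ij}$ span the dense Hopf $*$-algebra $\Pol(\G)$. We choose bases in which Woronowicz's positive matrix $Q_\alpha$ is diagonal, with entries $Q_i$. Then $d_\alpha:=\Tr\,Q_\alpha=\Tr\,Q_\alpha^{-1}\geq n_\alpha$, and
\[
h\big(U^\alpha_{ij}(U^\beta_{kl})^*\big)=\delta_{\alpha\beta}\delta_{ik}\delta_{jl}\frac{Q_j}{d_\alpha},\qquad
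h\big((U^\alpha_{ij})^*U^\beta_{kl}\big)=\delta_{\alpha\beta}\delta_{ik}\delta_{jl}\frac{Q_i^{-1}}{d_\alpha}.
\]
The conjugate class $\bar\alpha$ is represented by the unitary $[Q_i^{1/2}Q_j^{-1/2}(U^\alpha_{ij})^*]$.

Every discrete quantum group is the dual $\hG$ of a compact one. Its von Neumann algebra is $\ell^\infty(\hG)=\prod_\alpha B(H_\alpha)$, and its comultiplication satisfies $(\iota\otimes\hat\Delta)W=W_{12}W_{13}$, where $W=\bigoplus_\alpha U^\alpha$. The predual $\ell^1(\hG)$ is a Banach algebra under convolution. We identify $\rho\in\ell^1(\hG)$ with its family of densities $(\rho_\alpha)$. For $F\subset\Irr(\G)$ let $1_F$ be the corresponding central projection, and put $d(F)=\sum_{\alpha\in F}d_\alpha$. The trivial representation is denoted by $0$, and the counit $\epsilon$ is the character supported on $1_0$. A bounded subset of $\ell^1(\hG)$ is relatively compact exactly when it is \emph{tight}, that is, uniformly small outside finite sets of blocks.

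Write $E\otimes F$ for the set of irreducible components of all $\alpha\otimes\beta$ with $\alpha\in E$, $\beta\in F$. Then $d(E\otimes F)\leq d(E)d(F)$. The projection $\hat\Delta(1_\gamma)(1_\alpha\otimes1_\beta)$ is non-zero only if $\gamma\subset\alpha\otimes\beta$. By Frobenius reciprocity, states $\mu,\nu\in\ell^1(\hG)$ therefore satisfy
\begin{gather}
(\mu\star\nu)(1_{E\otimes F})\geq\mu(1_E)\nu(1_F),\label{eq:fus1}\\
(\mu\star\nu)(1-1_F)\geq\max\big\{\mu(1_\alpha)\nu(1-1_{\bar\alpha\otimes F}),\ \mu(1-1_{F\otimes\bar\alpha})\nu(1_\alpha)\big\}.\label{eq:fus2}
\end{gather}
The operator $Q=\bigoplus_\alpha Q_\alpha$ satisfies $\hat\Delta(Q^{it})=Q^{it}\otimes Q^{it}$.

The map $\lambda(\rho)=\sum_{\alpha,i,j}(\rho_\alpha)_{ji}U^\alpha_{ij}$ is a contractive homomorphism from $\ell^1(\hG)$ to the reduced algebra $C_r(\G)$, on which $h$ is faithful. We have $h(\lambda(\rho))=\rho(1_0)$. With $\|x\|_2=h(x^*x)^{1/2}$, the orthogonality relations give
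\begin{equation}\label{eq:L2}
\|\lambda(\rho)\|_2^2=\sum_\alpha d_\alpha^{-1}\Tr(Q_\alpha^{-1}\rho_\alpha^*\rho_\alpha).
\end{equation}
Since $n_\alpha\leq d_\alpha$ and $Q_\alpha\leq d_\alpha$, it follows that
\begin{equation}\label{eq:L1L2}
\|\rho(1_F\,\cdot)\|\leq d(F)^{3/2}\|\lambda(\rho)\|_2 .
\end{equation}
In particular $\lambda$ is injective. Let $\check\rho$ be the functional whose density at $\bar\alpha$, in the above representative, is the entrywise conjugate of $\rho_\alpha$. It is a state if $\rho$ is. If $\rho=e\rho e$ for a spectral projection $e$ on which $\log Q$ is bounded, the formulas above give
\begin{equation}\label{eq:modular}
\lambda(\check\rho)=\lambda(Q^{-1/2}\rho Q^{1/2})^*,\qquad h(\lambda(\rho)a)=h(a\lambda(Q\rho Q)),\quad a\in C_r(\G).
\end{equation}

\subsection{Idempotent states and Poisson states}
Let $\mathbb K$ be either $\G$ or $\hG$. Accordingly, let $M$ be $A$ or $\ell^\infty(\hG)$, and write $\Delta$ for its comultiplication. In the second case all functionals are understood to be normal. Convolution is written as juxtaposition. The state space carries the weak$^*$ topology for $\G$ and the norm topology for $\hG$.

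Let $\cI(\mathbb K)$ be the set of \emph{infinitely divisible} states, those which are the $n$-th power of a state for every $n$. Let $\cI_a(\mathbb K)$ be the set of states which, for every $n$, are limits of $n$-th powers of states. This set is closed and contains $\cI(\mathbb K)$.

For a compact quantum group, the Fourier transform $\hat\omega(\alpha)=(\omega\otimes\iota)U^\alpha$ identifies the state space with a compact semigroup of contractions in $\prod_\alpha B(H_\alpha)$, with the product topology. Hence the $n$-th powers form a compact set, and $\cI_a(\G)=\cI(\G)$.

Let $\phi=\phi^2$ be an idempotent state. A functional $\zeta$ is \emph{$\phi$-bi-invariant} if $\phi\zeta=\zeta\phi=\zeta$. These functionals form a Banach algebra with unit $\phi$, whose exponential is denoted by $\exp_\phi$. Following \cite{Zhang}, we put
\[
\cN_\phi=\{r(v-\phi): r\geq0,\ v\text{ a $\phi$-bi-invariant state}\}.
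\]
The states $\exp_\phi(u)$ with $u\in\cN_\phi$ are the \emph{Poisson states}. As $\phi$ varies they form a set $\cP(\mathbb K)\subset\cI(\mathbb K)$. We write $\cU_\phi$ for the group of $\phi$-bi-invariant states whose inverse exists and is again a $\phi$-bi-invariant state.

Put $T_\nu=(\iota\otimes\nu)\Delta$, so that $\mu\circ T_\nu=\mu\nu$ and $T_\mu T_\nu=T_{\mu\nu}$. Put also $\E^r_\phi=T_\phi$ and $\E^\ell_\phi=(\phi\otimes\iota)\Delta$. These two maps commute.

\begin{lem}\label{lem:idem}
The maps $\E_\phi^r$ and $\E_\phi^\ell$ are conditional expectations, and $\phi$ is multiplicative on $C_\phi:=\E^r_\phi(M)$. If $\mathbb K=\hG$, then $\lambda(\phi)$ is a projection, $\kappa_\phi:=\phi(1_0)>0$, and $\E^\ell_\phi(a)\geq\kappa_\phi a$ for $a\geq0$.
\end{lem}

\begin{proof}
In the compact case the first assertion is known, see \cite{FS} or \cite[Lemma 2.2]{Zhang}. In the discrete case $\lambda(\phi)$ is a non-zero contractive idempotent, hence a projection, and $\kappa_\phi=h(\lambda(\phi))>0$. As $\phi\geq\kappa_\phi\epsilon$, each of the two maps $\E$ satisfies $\E(a)\geq\kappa_\phi a$ for $a\geq0$, and so is faithful. If $a=\E(a)$, then $\E(a^*a)-a^*a$ is positive and is annihilated by $\E$, so it vanishes. Thus the range of $\E$ is a subalgebra and $\E$ is a conditional expectation. In both cases $\phi$ agrees with the counit on $C_\phi$ (for $\G$, on its dense subalgebra $\E^r_\phi(\Pol(\G))$), so it is multiplicative there.
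\end{proof}

Restriction to $C_\phi$ identifies the functionals satisfying $\zeta\phi=\zeta$ with the functionals on $C_\phi$. This identification preserves norm and order.

\begin{lem}\label{lem:variance}
Let $z,z'$ be $\phi$-bi-invariant states with $\|zz'-\phi\|\leq\eta$ and $\|z'z-\phi\|\leq\eta$. Then
\[
z(a^*a)-|z(a)|^2\leq3\eta\qquad(a\in C_\phi,\ \|a\|\leq1).
\]
In particular, every element of $\cU_\phi$ is multiplicative on $C_\phi$.
\end{lem}

\begin{proof}
The element $b=T_z(a)$ lies in $C_\phi$ and satisfies $\phi(b)=z(a)$ and $\|T_{z'}(b)-a\|\leq\eta$. The Schwarz inequality for $T_{z'}$ gives
\[
z(a^*a)\leq z(T_{z'}(b^*b))+2\eta\leq\phi(b^*b)+3\eta=|z(a)|^2+3\eta.\qedhere
\]
\end{proof}

\section{Invertible states on discrete quantum groups}

In Sections 2--4 all states are on a discrete quantum group $\hG$. Fix an idempotent state $\phi$. By Lemma \ref{lem:variance}, each $\chi\in\cU_\phi$ is a normal character of $C_\phi$. Its support $e_\chi$ is a minimal projection of $C_\phi$ which is central, and different elements of $\cU_\phi$ have orthogonal supports. Thus every $\phi$-bi-invariant state $z$ decomposes as
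\begin{equation}\label{eq:decomp}
z=(1-\delta)\chi+\delta\rho,\qquad \delta=1-z(e_\chi)=\tfrac12\|z-\chi\|,
\end{equation}
where $\rho$ is a $\phi$-bi-invariant state, and $\rho(e_\chi)=0$ if $\delta>0$. Left and right multiplication by $\chi$ are isometries on the $\phi$-bi-invariant functionals.

We first show that an almost invertible state is close to an invertible one.

\begin{prop}\label{prop:rigid}
Let $z,z'$ be $\phi$-bi-invariant states with $\|zz'-\phi\|\leq\eta$ and $\|z'z-\phi\|\leq\eta$, where $\eta<\kappa_\phi/20$. Then $\|z-\chi\|\leq12\eta$ for some $\chi\in\cU_\phi$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:variance}, every projection $e\in C_\phi$ has $z(e)\leq6\eta$ or $z(e)\geq1-6\eta$. By normality and Zorn's lemma there is a projection $e$ which is minimal among those of the second kind. It is a minimal projection of $C_\phi$, since otherwise $z(e)\leq12\eta<1-6\eta$. It is also central. Otherwise there is $w\in C_\phi$ with $w^*w=e$ and $ww^*\leq1-e$. Then $|z(w)|^2\leq z(1-e)z(e)$, so $z(w^*w)-|z(w)|^2\geq z(e)^2>3\eta$, contradicting Lemma \ref{lem:variance}.

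Let $\chi=\chi\phi$ be the state which restricts to the character of $C_\phi$ supported on $e$. Then $\|z-\chi\|\leq12\eta$. We claim that $\phi\chi=\chi$. Put $f=\E^\ell_\phi(e)\in C_\phi$ and $c=\chi(f)=(\phi\chi)(e)$. Since $\phi z=z$,
\[
c\geq z(e)-\tfrac12\|z-\chi\|\geq1-12\eta>1-\kappa_\phi .
\]
Applying $\E_\phi^\ell$ to $fe=ce$ gives $f^2=cf$. Hence $\tilde e=f/c$ is a projection with $\tilde e\geq e$. By Lemma \ref{lem:idem},
\[
(1-c)\tilde e=\E^\ell_\phi(\tilde e-e)\geq\kappa_\phi(\tilde e-e).
\]
As $1-c<\kappa_\phi$, this forces $\tilde e=e$, and then $c=1$. So $\phi\chi=\chi$.

In the same way $z'$ is within $12\eta$ of a $\phi$-bi-invariant state $\chi'$ which is multiplicative on $C_\phi$. Since $\Delta(C_\phi)\subset M\,\bar\otimes\,C_\phi$, the maps $T_\chi$ and $T_{\chi'}$ restrict to $*$-homomorphisms of $C_\phi$ into itself. Hence $\chi\chi'$ and $\chi'\chi$ are normal characters of $C_\phi$. Their distance from the character $\phi$ is at most $25\eta<2$, so both equal $\phi$.
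\end{proof}

\begin{lem}\label{lem:finite}
The order of $\cU_\phi$ is at most $\sum_{d_\alpha\leq1/\kappa_\phi}n_\alpha$.
\end{lem}

\begin{proof}
Let $\chi\in\cU_\phi$. The continuous function $t\mapsto\phi(Q^{it})$ is idempotent, hence equal to $1$. So $|\chi(Q^{it})|=1$ for all $t$, and $\chi$ is supported on a single eigenspace of $Q$, with eigenvalue $s$ say. In the corner of $C_r(\G)$ cut by $\lambda(\phi)$, the contraction $x=\lambda(\chi)$ has a contractive inverse, so it is unitary there. Thus $h(x^*x)=h(xx^*)=\kappa_\phi$, and \eqref{eq:modular} gives $s=1$. Now \eqref{eq:L2} yields $\kappa_\phi\leq\sum_\alpha\chi(1_\alpha)/d_\alpha$. Hence $e_\chi1_\alpha\neq0$ for some $\alpha$ with $d_\alpha\leq1/\kappa_\phi$. For a given $\alpha$ this can happen for at most $n_\alpha$ of the orthogonal projections $e_\chi$.
\end{proof}

\section{Poisson states with drift}

\begin{defn}\label{def:drift}
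Let $\phi$ be an idempotent state and let $u\in\cN_\phi$. A \emph{drift} for $u$ is a sequence $(\chi_n,m_n)$, where $\chi_n\in\cU_\phi$ and $m_n$ is a positive multiple of $n!$, such that
\begin{enumerate}
\item $\chi:=\chi_n^{m_n}$ does not depend on $n$;
\item for every $t\geq0$ and all integers $j_n\geq0$ with $j_n/m_n\to t$, the norm limit $u(t):=\lim_n\chi_n^{-j_n}u\chi_n^{j_n}$ exists.
\end{enumerate}
Let $\nu_t$ be the solution of $\nu_t'=u(t)\nu_t$ with $\nu_0=\phi$. We call $\chi\nu_1$ a \emph{Poisson state with drift}, and we denote the set of all these states by $\cD(\hG)$.
\end{defn}

Because (2) is required for all sequences $(j_n)$, the limit depends only on $t$, it is continuous in $t$, and the convergence is locally uniform. We have $u(0)=u$ and $u(1)=\chi^{-1}u\chi$. If $u=w-r\phi$ with $w\geq0$ and $r=w(1)$, then $w(t):=u(t)+r\phi$ is positive with mass $r$, and
\begin{equation}\label{eq:dyson}
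\nu_t=e^{-rt}\Big(\phi+\sum_{k\geq1}\int_{t>t_1>\dots>t_k>0}w(t_1)\cdots w(t_k)\,dt_1\cdots dt_k\Big).
\end{equation}
So $\nu_t$ is a state. If $u(t)$ is constant, then $\chi$ commutes with $u$ and $\chi\nu_1=\chi\exp_\phi(u)$. The choice $\chi_n=\phi$ gives the Poisson states.

For $\sigma\in\cU_\phi$ and $\phi$-bi-invariant $\zeta$, put $\theta(\zeta)=\sigma^{-1}\zeta\sigma$. Then
\begin{equation}\label{eq:twist}
(\sigma\zeta)^m=\sigma^m\,\theta^{m-1}(\zeta)\cdots\theta(\zeta)\,\zeta .
\end{equation}

\begin{lem}\label{lem:product}
Suppose that $n!$ divides $m_n$. Let $u_{n,j}$, $0\leq j<m_n$, be uniformly bounded $\phi$-bi-invariant functionals, and let $u(\cdot)$ be a continuous function with
\[
\frac1{m_n}\sum_{j<tm_n}u_{n,j}\longrightarrow\int_0^tu(s)\,ds\qquad(0\leq t\leq1).
\]
Then $(\phi+u_{n,m_n-1}/m_n)\cdots(\phi+u_{n,0}/m_n)\to\nu_1$, where $\nu'_t=u(t)\nu_t$ and $\nu_0=\phi$.
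\end{lem}

\begin{proof}
Fix $l$. For $n\geq l$, cut the product into $l$ blocks of equal length. The $i$-th block equals
\[
\phi+\int_{(i-1)/l}^{i/l}u(s)\,ds+O(l^{-2})+o(1),
\]
with an implied constant independent of $l$ and $n$. The propagator of the differential equation over $[(i-1)/l,i/l]$ has the same expansion. All partial products are uniformly bounded, so the upper limit of the total difference is $O(1/l)$. Let $l\to\infty$.
\end{proof}

\begin{prop}\label{prop:easy}
We have $\cD(\hG)\subset\cI_a(\hG)$. If $\chi$ has only finitely many roots of each order in $\cU_\phi$, then $\chi\nu_1\in\cI(\hG)$.
\end{prop}

\begin{proof}
For large $n$ the functional $\chi_n(\phi+u/m_n)$ is a state. By \eqref{eq:twist} and Lemma \ref{lem:product}, its $m_n$-th power tends to $\chi\nu_1$. This proves the inclusion.

For the second assertion fix $N$. For infinitely many $n$, the $N$-th root $\chi_n^{m_n/N}$ of $\chi$ takes the same value $\sigma$. Hence $u(t+1/N)=\sigma^{-1}u(t)\sigma$, so $\sigma^{-j}\nu_{1/N}\sigma^j$ is the propagator over $[j/N,(j+1)/N]$. By \eqref{eq:twist}, $(\sigma\nu_{1/N})^N=\chi\nu_1$.
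\end{proof}

\section{Infinitely divisible states on discrete quantum groups}

We say that $(z_n,m_n)$ \emph{approximates} a state $\omega$ if the $z_n$ are states, $n!$ divides $m_n$, and $z_n^{m_n}\to\omega$. Such a sequence exists if and only if $\omega\in\cI_a(\hG)$, and its subsequences also approximate $\omega$. The first lemma deals with the lack of traciality.

\begin{lem}\label{lem:tracial}
Let $(z_n,m_n)$ approximate $\omega$, and let $1\leq j_n=o(m_n)$. Put $y_n=z_n^{j_n}$ and $x_n=\lambda(y_n)$. Then
\begin{enumerate}
\item $\|\lambda(\check y_n)-x_n^*\|\to0$;
\item $\sup_{\|a\|\leq1}|h(x_na)-h(ax_n)|\to0$;
\item $\|x_n\|_2^2\leq\sup_\alpha y_n(1_\alpha)/d_\alpha+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $f_n(t)=z_n(Q^{it})$ is the characteristic function of the law of $\log Q$ under $z_n$, and $f_n^{m_n}(t)\to\omega(Q^{it})$ uniformly. So there is an interval around $0$ on which $|f_n^{m_n}-1|<1/2$ for all large $n$. By continuity, on this interval $f_n=\exp(m_n^{-1}\log f_n^{m_n})$ with the principal logarithm, and therefore $f_n^{j_n}\to1$ there. It follows that the law of $\log Q$ under $y_n$ tends weakly to $\delta_0$.

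Choose $\eta_n\to0$ so that the spectral projection $e_n$ of $\log Q$ for $[-\eta_n,\eta_n]$ satisfies $y_n(e_n)\to1$. Replacing $y_n$ by $e_ny_ne_n$ changes it by $o(1)$ in norm. On the range of $e_n$, the operators $Q^{\pm1}$ and $Q^{\pm1/2}$ differ from the identity by $o(1)$. Now (1) and (2) follow from \eqref{eq:modular}, and (3) follows from \eqref{eq:L2}.
\end{proof}

Next we capture the idempotent state. Note that $\|x^j\|_2$ is non-increasing in $j$ for any contraction $x$.

\begin{prop}\label{prop:capture}
Let $(z_n,m_n)$ approximate $\omega$, and suppose that $\|\lambda(z_n)\|_2-\|\lambda(z_n^2)\|_2\to0$. Then there is an idempotent state $\phi$ such that, along a subsequence,
\[
\|\phi z_n-z_n\|+\|z_n\phi-z_n\|\to0,\qquad\|\lambda(z_n)\|_2^2\to\kappa_\phi .
\]
\end{prop}

\begin{proof}
Call a sequence of states $(\mu_n)$ \emph{concentrated} if for every $\eta>0$ there are sets $F_n\subset\Irr(\G)$ with $\sup_nd(F_n)<\infty$ and $\liminf_n\mu_n(1_{F_n})\geq1-\eta$. This property is preserved by $\mu\mapsto\check\mu$ and, by \eqref{eq:fus1}, by products. By \eqref{eq:L1L2}, if $(\mu_n)$ and $(\mu_n')$ are concentrated and $\|\lambda(\mu_n-\mu_n')\|_2\to0$, then $\|\mu_n-\mu_n'\|\to0$.

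We first show that $(z_n)$ is concentrated. Put $x_n=\lambda(z_n)$. We have $\|x_n\|_2\geq\|x_n^{m_n}\|_2\to\|\lambda(\omega)\|_2>0$. So Lemma \ref{lem:tracial}(3) gives $c>0$ and, for large $n$, classes $\alpha_n$ with $z_n(1_{\alpha_n})\geq c$ and $d_{\alpha_n}\leq1/c$. Fix a finite set $F_0$ with $\omega(1-1_{F_0})<c/2$, and put $C=d(F_0)/c$. Apply \eqref{eq:fus2} to the product $z_n^{m_n-1}z_n$. It shows that, for large $n$, the state $z_n^{m_n-1}$ has mass at least $1/2$ on $F_0\otimes\bar\alpha_n$. Since $d(F_0\otimes\bar\alpha_n)\leq C$, there is $\beta_n$ with $d_{\beta_n}\leq C$ and $z_n^{m_n-1}(1_{\beta_n})\geq1/(2C)$. Using \eqref{eq:fus2} again, we get for every finite $F$
\[
\limsup_n z_n(1-1_{\bar\beta_n\otimes F})\leq2C\,\omega(1-1_F).
\]
Thus $(z_n)$ is concentrated.

Put $a_n=x_n^*x_n$ and $b_n=x_nx_n^*$. By Lemma \ref{lem:tracial}(2) and its adjoint, words in $x_n$ and $x_n^*$ can be cyclically permuted under $h$ with error $o(1)$. Hence $\|x_n^2\|_2^2=h(b_na_n)+o(1)$ and $h(a_n^2)=h(b_n^2)+o(1)$. This gives
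\[
\|x_n\|_2^2-\|x_n^2\|_2^2=h(a_n-a_n^2)+\tfrac12\|a_n-b_n\|_2^2+o(1).
\]
The left side tends to $0$, and the first two terms on the right are non-negative, so each tends to $0$. Moreover $\|x_n-x_na_n\|_2^2\leq h(a_n-a_n^2)$. By Lemma \ref{lem:tracial}(1) and concentration, we conclude that
\begin{equation}\label{eq:partial}
\|\check z_nz_n-z_n\check z_n\|\to0,\qquad\|z_n\check z_nz_n-z_n\|\to0 .
\end{equation}

Put $\phi_n=\check z_nz_n$. Multiplying the second relation on the left by $z_n^{m_n-1}$ gives $\omega\phi_n\to\omega$. Choose $\beta$ with $\omega(1_\beta)>0$. By \eqref{eq:fus2}, for every finite $F$,
\[
\limsup_n\phi_n(1-1_{\bar\beta\otimes F})\leq\omega(1-1_F)/\omega(1_\beta).
\]
So $(\phi_n)$ is tight, and a subsequence converges in norm to a state $\phi$. By \eqref{eq:partial}, $\phi$ is idempotent, $z_n\phi-z_n\to0$ and $\phi z_n-z_n\to0$. Finally, $\|x_n\|_2^2=\phi_n(1_0)+o(1)\to\kappa_\phi$.
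\end{proof}

\begin{prop}\label{prop:rate}
Let $\omega\in\cI_a(\hG)$. There are an idempotent state $\phi$, $\phi$-bi-invariant states $y_n$ with $y_n^{n!}\to\omega$, and elements $\chi_n\in\cU_\phi$ such that
\[
\sup_n\,n!\,\|y_n-\chi_n\|<\infty .
\]
\end{prop}

\begin{proof}
\emph{Step 1: choice of the roots.} Let $(\omega_n,M_n)$ approximate $\omega$. Passing to a subsequence, we may assume that
\[
f(l)=\lim_n\|\lambda(\omega_n^{M_n/l!})\|_2^2
\]
exists for every $l\geq1$. The function $f$ is non-decreasing, with a limit $\kappa\leq1$. Choose an increasing sequence $(n_l)$ such that the states $z_l=\omega_{n_l}^{M_{n_l}/l!}$ satisfy $\|\lambda(z_l)\|_2^2\to\kappa$, and put $m_l=l!$. Then $(z_n,m_n)$ approximates $\omega$, and
\begin{equation}\label{eq:flat}
\|\lambda(z_n^{j_n})\|_2^2\to\kappa\quad\text{whenever }1\leq j_n=o(m_n).
\end{equation}
Indeed, this quantity is at most $\|\lambda(z_n)\|_2^2$. For fixed $l$ it is eventually at least $\|\lambda(z_n^{m_n/l!})\|_2^2$, which tends to $f(l)$.

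By \eqref{eq:flat}, Proposition \ref{prop:capture} applies and gives an idempotent state $\phi$ with $\kappa_\phi=\kappa$. Pass to a subsequence of $(z_n,m_n)$ for which
\[
\eta_n:=\|\phi z_n-z_n\|+\|z_n\phi-z_n\|=o(1/n!),
\]
and put $y_n=\phi z_n^{m_n/n!}\phi$. Then $\|y_n^j-z_n^{jm_n/n!}\|\leq j\eta_n$ for all $j\geq1$. Hence $(y_n,n!)$ approximates $\omega$ and also satisfies \eqref{eq:flat}.

\emph{Step 2: if $1\leq j_n=o(n!)$, the distance from $w_n:=y_n^{j_n}$ to $\cU_\phi$ tends to $0$.} Put $p=\lambda(\phi)$, $x_n=\lambda(w_n)$ and $w_n'=\phi\check w_n\phi$. The positive contractions $x_n^*x_n$ and $x_nx_n^*$ are dominated by $p$. By \eqref{eq:flat} and Lemma \ref{lem:tracial}(2), their values under $h$ tend to $h(p)$. So both converge to $p$ in $\|\cdot\|_2$. By Lemma \ref{lem:tracial}(1), $\|\lambda(w_n')-x_n^*\|\to0$. By \eqref{eq:L1L2}, the states $w_n'w_n$ and $w_nw_n'$ therefore converge to $\phi$ on every block. As the limit is a state, they converge in norm. Now apply Proposition \ref{prop:rigid}.

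\emph{Step 3: the rate.} Step 2 with $j_n=1$, together with \eqref{eq:decomp}, gives
\[
y_n=(1-\delta_n)\chi_n+\delta_n\rho_n,\qquad\chi_n\in\cU_\phi,\quad\delta_n\to0 .
\]
Suppose that $n!\,\delta_n\to\infty$ along a subsequence. Put $j=j_n=\lceil1/(2\delta_n)\rceil$ on this subsequence, so that $j_n=o(n!)$, and expand $y_n^j$. A word containing $\rho_n$ exactly once is at distance $\|\rho_n-\chi_n\|=2$ from $\chi_n^j$, so it vanishes on $e_{\chi_n^j}$. Therefore
\[
(1-\delta_n)^{j}\leq y_n^j(e_{\chi_n^j})\leq1-j\delta_n(1-\delta_n)^{j-1}.
\]
The two bounds tend to $e^{-1/2}>0$ and $1-\frac12e^{-1/2}<1$. But every element of $\cU_\phi$ takes the value $0$ or $1$ on $e_{\chi_n^j}$. This contradicts Step 2, so $n!\,\delta_n$ is bounded.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:discrete}
For every discrete quantum group $\hG$ we have $\cI_a(\hG)=\cD(\hG)$. In particular, every infinitely divisible state on $\hG$ is a Poisson state with drift.
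\end{thm}

\begin{proof}
One inclusion is Proposition \ref{prop:easy}. Let $\omega\in\cI_a(\hG)$, take $\phi,y_n,\chi_n$ from Proposition \ref{prop:rate}, and put $m_n=n!$. We pass to subsequences without changing notation. By \eqref{eq:decomp},
\[
y_n=\chi_n\Big(\big(1-\frac{r_n}{m_n}\big)\phi+\frac{w_n}{m_n}\Big),
\]
where $w_n$ is positive and $\phi$-bi-invariant, and $r_n=w_n(1)$ is bounded. We may assume that $r_n\to r$. Fix $0<c<e^{-r}$.

Since $y_n^{m_n}\geq(1-r_n/m_n)^{m_n}\chi_n^{m_n}$, for large $n$ the state $\omega$ has mass at least $c$ on the support projection of $\chi_n^{m_n}$. These projections are equal or orthogonal, so only finitely many occur. We may therefore assume that $\chi_n^{m_n}=\chi$ is constant.

Put $\theta_n(\zeta)=\chi_n^{-1}\zeta\chi_n$ and
\[
B_n(t)=\int_0^t\theta_n^{\lfloor sm_n\rfloor}(w_n)\,ds,\qquad t\geq0 .
\]
Expand $y_n^{m_n}$ by \eqref{eq:twist} and keep only the terms of first order in $w_n$. For large $n$ and $t\in[0,1]$ this gives
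\[
0\leq cB_n(t)\leq\chi^{-1}y_n^{m_n}.
\]
The right side converges in norm. So the values of the uniformly Lipschitz functions $B_n$ on $[0,1]$ form a tight set. Also, for integers $j\geq0$,
\begin{equation}\label{eq:cocycle}
B_n(j/m_n+t)-B_n(j/m_n)=\theta_n^j(B_n(t)),
\end{equation}
and $\theta_n^{m_n}$ does not depend on $n$. By the Arzel\`a--Ascoli theorem we may thus assume that $B_n\to B$ locally uniformly on $[0,\infty)$.

Put $D_t(s)=(B(s+t)-B(s))/t$ for $t>0$. Since $\theta_n$ is isometric, \eqref{eq:cocycle} gives
\begin{equation}\label{eq:limit}
\theta_n^{j_n}(D_t(0))\to D_t(s)\quad\text{whenever }j_n/m_n\to s .
\end{equation}
Consequently $\|D_t(s)-D_{t'}(s)\|$ does not depend on $s$. The space $\ell^1(\hG)$ is an $\ell^1$-sum of finite-dimensional spaces, so it has the Radon--Nikod\'ym property \cite{DU}. The Lipschitz function $B$ is therefore differentiable at some point. It follows that $D_t(s)$ converges as $t\to0$, uniformly in $s$, to a continuous function $w(s)$. Then $B(t)=\int_0^tw(s)\,ds$, and $w(0)$ is positive and $\phi$-bi-invariant with mass $r$. By \eqref{eq:limit} and the uniform convergence, $\theta_n^{j_n}(w(0))\to w(s)$ whenever $j_n/m_n\to s$.

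Thus $(\chi_n,m_n)$ is a drift for $u=w(0)-r\phi\in\cN_\phi$, with $u(s)=w(s)-r\phi$. Apply \eqref{eq:twist} and Lemma \ref{lem:product} with $u_{n,j}=\theta_n^j(w_n)-r_n\phi$. We obtain $\omega=\lim y_n^{m_n}=\chi\nu_1$.
\end{proof}

\begin{cor}\label{cor:poisson}
Suppose that in each group $\cU_\phi$ only the unit has roots of all orders, and the torsion elements have bounded order. Then $\cI_a(\hG)=\cI(\hG)=\cP(\hG)$. This holds in particular if $\{\alpha:d_\alpha\leq C\}$ is finite for every $C$.
\end{cor}

\begin{proof}
For any drift, $\chi$ has roots of all orders, so $\chi=\phi$. Hence the $\chi_n$ are torsion elements, and $\chi_n^L=\phi$ for some $L$ independent of $n$. Taking the $j_n$ in Definition \ref{def:drift} to be multiples of $L$ gives $u(t)=u$. Under the last hypothesis every $\cU_\phi$ is finite, by Lemma \ref{lem:finite}.
\end{proof}

The last hypothesis holds for finite quantum groups, so this contains \cite[Theorem 4.11]{Zhang}. It also holds for $\G=O_N^+,U_N^+,S_N^+$ with $N\geq2$, and for the deformations $G_q$, $0<q\leq1$, of simply connected compact semisimple Lie groups.

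\begin{cor}\label{cor:classical}
Let $\Gamma$ be any discrete group. For a finite subgroup $H$, denote by $m_H$ its Haar measure and by $N(H)$ its normalizer.
\begin{enumerate}
\item Every $\omega\in\cI_a(\Gamma)$ has the form $\delta_g\exp_{m_H}(u)$. Here $H$ is a finite subgroup, $u\in\cN_{m_H}$, the element $g\in N(H)$ commutes with $u$, and $gH$ has roots of all orders in $N(H)/H$.
\item $\cI(\Gamma)=\cP(\Gamma)$ if and only if no group $N(H)/H$, with $H$ finite, contains a non-trivial element with roots of all orders. In particular this holds if $\Gamma$ is residually finite.
\end{enumerate}
\end{cor}

\begin{proof}
The idempotent states are the measures $\phi=m_H$ \cite{Heyer}, and $C_\phi=\ell^\infty(\Gamma/H)$. The normal characters of $C_\phi$ correspond to the measures $\delta_gm_H$, and these are bi-invariant exactly when $g\in N(H)$. Thus $\cU_\phi\cong N(H)/H$, and conjugation by $\cU_\phi$ permutes the values of the function $u\in\ell^1(\Gamma)$. For each $x\in\Gamma$, the continuous function $t\mapsto u(t)(x)$ therefore takes values in the countable closed set $u(\Gamma)\cup\{0\}$, and so it is constant. This proves (1) and the sufficiency in (2).

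Conversely, if $gH\neq H$ has roots of all orders, then $\delta_gm_H$ is infinitely divisible. It has no mass at the identity, so it is not a Poisson state. Finally, if $\Gamma$ is residually finite then so is $N(H)/H$, and in a residually finite group only the identity has roots of all orders.
\end{proof}

\begin{rem}
If $\G$ is a classical compact group, then $\ell^1(\hG)$ is its Fourier algebra. This algebra is commutative, so $u(t)$ is again constant. Every infinitely divisible positive definite function on $\G$ is therefore supported on an open subgroup, where it is a character times a function of Poisson type. This is the situation studied in \cite{Par70}.
\end{rem}

\section{Infinitely divisible states on compact quantum groups}

In this section all states are on a compact quantum group $\G=(A,\Delta)$. A \emph{continuous convolution semigroup} is a weak$^*$ continuous family of states $(\omega_t)_{t\geq0}$ with $\omega_{s+t}=\omega_s\omega_t$, where $\omega_0$ may be any idempotent state. The state $\omega_1$ is then called \emph{embeddable}.

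\begin{prop}\label{prop:shift}
Let $\omega\in\cI(\G)$. There are an idempotent state $\phi$, a compact connected abelian subgroup $K\subset\cU_\phi$, an element $\chi\in K$, and a continuous convolution semigroup $(\omega_t)$ commuting with $K$, such that $\omega_0=\phi$ and $\omega=\chi\omega_1$.
\end{prop}

\begin{proof}
Choose states $z_n$ with $z_n^{n!}=\omega$. For rational $r>0$, let $f(r)$ be the limit of $z_n^{rn!}$ along a fixed free ultrafilter. Then $f(r+s)=f(r)f(s)$ and $f(1)=\omega$.

Fix $\alpha$, and let $F(r)$ be the Fourier transform of $f(r)$ at $\alpha$. Any two of the matrices $F(r)$ have a common power. So they have the same decomposition $H_\alpha=V_\alpha'\oplus V_\alpha$ into a nilpotent part and an invertible part. As $F(r)=F(r/n_\alpha)^{n_\alpha}$, they vanish on $V_\alpha'$. Their restrictions to $V_\alpha$ extend to a homomorphism $F_\alpha:\mathbb Q\to GL(V_\alpha)$. For $r>0$ the matrix $F_\alpha(r)$ is a contraction, and therefore
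\[
\|F_\alpha(-r)\|\leq|\det F_\alpha(r)|^{-1}=|\det F_\alpha(1)|^{-r}.
\]
Thus $F_\alpha$ maps bounded sets to relatively compact subsets of $GL(V_\alpha)$.

Let $L$ be the closure of $\{(r,(F_\alpha(r))_\alpha):r\in\mathbb Q\}$ in $\mathbb R\times\prod_\alpha GL(V_\alpha)$. It is an abelian group, and the projection $L\to\mathbb R$ is proper. Hence $L$ is locally compact, and $L/K\cong\mathbb R$, where $K$ is the compact kernel. The annihilator of $K$ is an open subgroup of the dual of $L$ isomorphic to $\mathbb R$. Being divisible, it is a direct factor. So $L\cong\mathbb R\times K$, compatibly with the projection to $\mathbb R$. The image of $\mathbb Q$ in $K$ is a dense divisible subgroup, so $K$ is connected.

An element of $L$ lying over $t>0$, extended by zero on the spaces $V_\alpha'$, is a limit of Fourier transforms of states $f(r)$. It is therefore the Fourier transform of a state. Letting $t\to0$ gives the same for the elements of $K$. Let $\phi$ and $\omega_t$ be the states corresponding to the unit of $L$ and to $(t,1)\in\mathbb R\times K$. Since $\omega=f(1)$ lies over $1$, it belongs to $K\omega_1$.
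\end{proof}

\begin{thm}\label{thm:compact}
For a state $\omega$ on a compact quantum group $\G$ the following are equivalent:
\begin{enumerate}
\item $\omega$ is infinitely divisible;
\item $\omega=\chi\omega_1$ as in Proposition \ref{prop:shift};
\item $\omega$ is a weak$^*$ limit of Poisson states.
\end{enumerate}
If $\Pol(\G)$ is left Noetherian, these conditions hold if and only if $\omega$ is embeddable.
\end{thm}

\begin{proof}
Proposition \ref{prop:shift} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(1) holds because $\cI(\G)$ is closed. Assume (2). The union of the one-parameter subgroups of a compact connected abelian group is dense \cite[Theorem 25.20]{HR}. If $(\chi_t)$ is a one-parameter subgroup of $K$, then $\omega_t'=\chi_t\omega_t$ is a continuous convolution semigroup. Its Fourier transforms are continuous semigroups of matrices, so
\[
\omega_1'=\lim_n\exp_\phi\big(n(\omega'_{1/n}-\phi)\big).
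\]
This proves (3).

Suppose now that $\Pol(\G)$ is left Noetherian. Then so is its subalgebra $R=\E^r_\phi(\Pol(\G))$, because $I=\E^r_\phi(\Pol(\G)I)$ for each left ideal $I$ of $R$. By Lemma \ref{lem:variance}, evaluation at the points of $K$ is a $*$-homomorphism $R\to C(K)$. Its image is spanned by the coefficients of the representations $\sigma\mapsto\hat\sigma(\alpha)$ of $K$, and hence by characters of $K$. The image is a $*$-algebra separating the points, so it is the whole group algebra $\mathbb C[\hat K]$. This algebra is then Noetherian, so $\hat K$ is finitely generated and $K$ is a torus. Thus $\chi$ lies on a one-parameter subgroup of $K$, and $\omega$ is embeddable. The converse is clear.
\end{proof}

The algebras $\Pol(G_q)$ are Noetherian \cite{BG}, so every infinitely divisible state on $G_q$ is embeddable.

We now determine when the closure in Theorem \ref{thm:compact} is unnecessary. Put $A_\phi=\E^\ell_\phi\E^r_\phi(A)$. By Lemma \ref{lem:idem}, this is a unital $C^*$-algebra on which $\phi$ is a character. Restriction identifies the $\phi$-bi-invariant functionals with $A_\phi^*$, preserving norm and order. Let $J_\phi=A_\phi\cap\ker\phi$, and let $e_\phi\in A_\phi^{**}$ be the support of this character. For a $\phi$-bi-invariant state $\nu$,
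\[
\nu(e_\phi)=\max\{c:\nu\geq c\phi\},\qquad\|\nu-\phi\|=2(1-\nu(e_\phi)).
\]
In particular $\nu\mapsto\nu(e_\phi)$ is upper semicontinuous. The cone $\cN_\phi$ consists of the $\phi$-bi-invariant functionals which vanish at $1$ and are positive on $J_\phi$ \cite[Proposition 3.2]{Zhang}.

\begin{defn}
An idempotent state $\phi$ has \emph{property (T)} if $e_\phi\in A_\phi$, or equivalently, if $J_\phi$ is unital or zero.
\end{defn}

For the counit of the universal algebra this is the usual property (T) of $\hG$, see \cite{Kyed}.

\begin{lem}\label{lem:atom}
For a continuous convolution semigroup with $\omega_0=\phi$ the following are equivalent:
\begin{enumerate}
\item $\omega_t(e_\phi)>0$ for all $t$;
\item $\omega_t(e_\phi)\to1$ as $t\to0$;
\item there is $u\in\cN_\phi$ such that $\omega_t=\exp_\phi(tu)$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1). Then $c=\int_0^1\omega_t(e_\phi)\,dt>0$. For $0\leq s\leq1$ we have, with weak$^*$ integrals,
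\[
\psi:=\int_0^2\omega_t\,dt\geq\omega_s\int_0^1\omega_t\,dt\geq c\,\omega_s .
\]
The order interval $[0,\psi/c]$ is weakly compact in $A^*$. Indeed, it is a continuous image of an order interval in the commutant of the GNS representation of $\psi$. So the weak and weak$^*$ topologies agree on it, and (2) follows.

If (2) holds, the semigroup is norm continuous. Its generator $u=\lim_{t\to0}(\omega_t-\phi)/t$ then lies in the closed cone $\cN_\phi$, which gives (3). Finally, (3)$\Rightarrow$(1) is clear.
\end{proof}

\begin{thm}\label{thm:T}
Let $\G=(A,\Delta)$ be a compact quantum group with $A$ separable. Then $\cI(\G)=\cP(\G)$ if and only if every idempotent state on $\G$ has property (T).
\end{thm}

\begin{proof}
Suppose that every idempotent state has property (T). Then $\nu\mapsto\nu(e_\phi)$ is weak$^*$ continuous, so Lemma \ref{lem:atom} gives every continuous convolution semigroup a generator in $\cN_\phi$. Write $\omega\in\cI(\G)$ as $\chi\omega_1$ by Proposition \ref{prop:shift}. If $u$ generates a one-parameter subgroup of $K$, then both $u$ and $-u$ lie in $\cN_\phi$, so $u=0$. Hence the connected group $K$ is trivial, and $\omega=\omega_1\in\cP(\G)$.

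Conversely, suppose that $\phi$ does not have property (T). The separable non-unital algebra $J_\phi$ has a sequence of states tending weak$^*$ to $0$. These extend to $\phi$-bi-invariant states $v_n$ with $v_n\to\phi$. Since $\Irr(\G)$ is countable, we may assume that
\[
X_\alpha=\sum_n\big(\hat v_n(\alpha)-\hat\phi(\alpha)\big)
\]
converges for every $\alpha$. The Poisson states $\exp_\phi(t\sum_{n\leq N}(v_n-\phi))$ then converge as $N\to\infty$. Their limits form a continuous convolution semigroup $(\omega_t)$ with $\hat\omega_t(\alpha)=\hat\phi(\alpha)e^{tX_\alpha}$. Each $\omega_t$ is infinitely divisible.

Assume that every $\omega_t$ is a Poisson state. If $\omega_t=\exp_{\phi'}(u')$, then the idempotent matrices $\hat\phi'(\alpha)$ and $\hat\phi(\alpha)$ both have the same range and kernel as $\hat\omega_t(\alpha)$. Thus $\phi'=\phi$, and $\omega_t(e_\phi)>0$. By Lemma \ref{lem:atom}, the semigroup has a bounded generator $u$. For $a$ in the dense subalgebra $J_\phi\cap\Pol(\G)$ of $J_\phi$ we have $u(a^*a)=\sum_nv_n(a^*a)$. Hence $u\geq\sum_{n\leq N}v_n$ on $J_\phi$, and $\|u\|\geq N$ for every $N$. This is impossible.
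\end{proof}

\begin{cor}
\begin{enumerate}
\item If $\G$ is coamenable and $A$ is separable, then $\cI(\G)=\cP(\G)$ if and only if $\G$ is finite.
\item If $A=C^*(\Gamma)$ for a countable group $\Gamma$, then $\cI(\G)=\cP(\G)$ if and only if every subgroup of $\Gamma$ has Kazhdan's property (T).
\end{enumerate}
\end{cor}

\begin{proof}
(1) On a finite quantum group every idempotent state has property (T). Conversely, in the coamenable case the counit $\epsilon$ is a state on $A$ and $h$ is faithful. If $e_\epsilon\in A$, then $h\geq c\epsilon$ with $c=h(e_\epsilon)>0$. Convolving with an arbitrary state $\nu$ gives $h\geq c\nu$. So $h(a)\geq c\|a\|$ for $a\geq0$, and $A$ is finite dimensional.

(2) The idempotent states are the indicator functions of subgroups $\Lambda$. For such a state $A_\phi=C^*(\Lambda)$, and $\phi$ restricts to the trivial representation.
\end{proof}

There are infinite groups satisfying the condition in (2). Indeed, an infinite hyperbolic group with property (T) has an infinite quotient all of whose proper subgroups are finite \cite{Ol}.

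\section{Examples}

The first example shows that the drift in Theorem \ref{thm:discrete} cannot be replaced by a shift.

\begin{exa}\label{ex:drift}
Let $\Lambda=F_2\times\mathbb Q/\mathbb Z$, where $F_2$ is free on $a,b$. Write $\sigma_s$ for the element $s\in\mathbb Q/\mathbb Z$. Let $F_2$ act trivially on $O(2)$, and let $\sigma_s$ act by conjugation with the rotation through $\pi s$. Let $\G$ be the crossed product compact quantum group with algebra $C(O(2))\rtimes\Lambda$ \cite{Wang}. Then $\ell^1(\hG)$ consists of the absolutely convergent sums $\sum_\gamma w_\gamma\gamma$ with coefficients in the Fourier algebra of $O(2)$. Such a sum is positive exactly when all its coefficients are positive definite. The group $\cU_\epsilon$ is $\{1,\det\}\times\Lambda$.

Put $\xi_t=(\cos\pi t,\sin\pi t)$, $f_t(k)=\langle k\xi_t,\xi_t\rangle$ for $k\in O(2)$, and $g_t=f_{t-1/4}$. We orient the action so that $\sigma_s^{-1}f_t\sigma_s=f_{t+s}$. Then $(\sigma_{1/n!},n!)$ is a drift for $u=f_0a+g_0b-2\epsilon$, with $\chi=\epsilon$ and
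\[
u(t)=f_ta+g_tb-2\epsilon .
\]
By Proposition \ref{prop:easy}, $\omega=\nu_1$ is infinitely divisible. We claim that it is not of the form $\chi'\exp_\phi(w-r\phi)$ with $\chi'\in\cU_\phi$ and $w\geq0$.

Suppose that it is. Since $\omega$ is invertible and $\omega\phi=\omega$, we have $\phi=\epsilon$. So $\chi'=c\gamma$ with $c\in\{1,\det\}$ and $\gamma\in\Lambda$. By \eqref{eq:dyson}, the support of $\omega$ in $\Lambda$ is the free monoid $S$ on $a,b$, and its coefficient at $1$ is the constant $e^{-2}$. The support $\gamma^{-1}S$ of $\exp_\epsilon(w-r\epsilon)$ is a monoid. It contains $1$ and $\gamma^{-2}$, so $\gamma^{\pm1}\in S$ and $\gamma=1$. From $\omega\geq e^{-r}\chi'(\epsilon+w)$ we see that $c=1$, and that $w$ is supported on $S$ with a constant coefficient at $1$. Absorbing this constant into $r$, we get $r=2$.

Comparing coefficients with \eqref{eq:dyson} now gives $w_a=\int_0^1f_t\,dt$, $w_b=\int_0^1g_t\,dt$, and
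\[
w_{ab}+\tfrac12w_aw_b=\iint_{1>t>s>0}f_tg_s,\qquad w_{ba}+\tfrac12w_aw_b=\iint_{1>t>s>0}g_tf_s .
\]
Adding these identities gives $w_{ab}+w_{ba}=0$. Both functions are positive definite, so both vanish, and the two double integrals are equal. But at the reflection $\mathrm{diag}(1,-1)$ we have $f_t=\cos2\pi t$ and $g_t=\sin2\pi t$, and the difference of the integrals is $-1/(2\pi)$. This proves the claim.
\end{exa}

By Theorem \ref{thm:discrete} and Proposition \ref{prop:easy}, $\cI(\hG)=\cD(\hG)$ whenever the elements of the groups $\cU_\phi$ have finitely many roots of each order. Without such a condition, we have no criterion for a Poisson state with drift to have exact roots. The next example shows that $\cI(\hG)$ need not be closed, which is the reason for stating the theorem with $\cI_a(\hG)$.

\begin{exa}
Let $T$ be the abelian group generated by $g,t_1,t_2,\dots$ with relations $t_n^{n!}=g$. The element $g$ has infinite order, and $T/\langle g\rangle=\bigoplus_n\mathbb Z/n!$ acts by translations on $X=\bigsqcup_n\mathbb Z/n!$. Let $\Gamma=\mathbb Z[X]\rtimes T$. Pick a point $a_n$ in the $n$-th orbit, and put
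\[
\omega=\delta_g\exp\Big(\sum_n2^{-n}(\delta_{a_n}-\delta_1)\Big).
\]
Any finite partial sum in the exponent commutes with $t_n$ for all large $n$. So $\omega$ is a limit of infinitely divisible measures.

Suppose that $\omega=\nu^2$. Projecting to $T$ shows that $\nu=f\delta_t$, where $t^2=g$ and $f$ is a probability measure on $\mathbb Z[X]$. Then $\delta_g^{-1}\omega=f\,t(f)$ is invariant under $t$. Its support is the monoid generated by the $a_n$, so $t$ fixes every $a_n$. Hence $t\in\langle g\rangle$, which contradicts $t^2=g$. Thus $\omega$ has no square root.
\end{exa}

Finally, neither Theorem \ref{thm:discrete} nor Theorem \ref{thm:compact} extends to all locally compact quantum groups.

\begin{exa}
Let $\Sigma$ be the dual of the discrete group $\mathbb Q$. Define $j:\mathbb R\to\Sigma$ by $\langle r,j(t)\rangle=e^{irt}$. This homomorphism has dense range. Let $G=\mathbb C\times\Sigma$ with the product
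\[
(z,\sigma)(z',\sigma')=\big(z+z',\ \sigma+\sigma'+j(\mathrm{Im}\,\bar zz')\big).
\]
The states on the dual of $G$ are the normalized continuous positive definite functions on $G$. Convolution is the pointwise product, and weak$^*$ convergence is locally uniform convergence. For rational $r>0$ the kernel $e^{rz\bar z'}$ is positive definite, and hence so is the function
\[
\omega_r(z,\sigma)=\langle r,\sigma\rangle e^{-r|z|^2/2}.
\]
Thus $\omega_1=\omega_{1/n}^n$ is infinitely divisible.

As $G$ is connected, the only idempotent state is $1$. The invertible states are the characters of $G$. They are trivial on $\Sigma$, which is the closure of the commutator subgroup. So every shifted Poisson state has a continuous logarithm on $\Sigma$, and so does every locally uniform limit of such states which does not vanish on $\Sigma$. But $\omega_1$ restricts to a non-trivial character of the compact connected group $\Sigma$, which has no continuous logarithm. Hence $\omega_1$ is not a limit of shifted Poisson states. In particular it is not a shift of an embeddable state. Nor is it a Poisson state with drift, since convolution is commutative here.
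\end{exa}

\end{document}
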